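\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathrm E}

\title{A Sharp Local Maximal Inequality under Uniform Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the expected supremum of an empirical process in terms of the uniform entropy of the indexing class, a bound on the variances, and the distribution of the envelope. The bound reduces the correction term in the inequalities of van der Vaart and Wellner and their successors, in the case of polynomial entropy by a power of the variance. For entropy of VC, polylogarithmic or polynomial type it is attained up to constants, for every sample size, variance and envelope distribution. It gives improved rates for minimum contrast estimators with heavy-tailed contrast functions.
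\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with law $P$, let $\PP_n$ be their \emph{empirical measure}, and let $\G_n=\sqrt n(\PP_n-P)$ be the \emph{empirical process}. A local maximal inequality bounds the mean of $\|\G_n\|_\F=\sup_{f\in\F}|\G_nf|$ for a class $\F$ whose members are small compared with an \emph{envelope} $F\ge|f|$, in the sense that
\[
Pf^2\le\sigma^2=\delta^2\|F\|_{P,2}^2,\qquad f\in\F .
\]
Throughout, $\F$ is a countable class of measurable functions, $0<PF^2<\infty$, and $\lesssim$ hides a universal constant.

Write $N(t,Q)$ for the least number of closed $L_2(Q)$-balls of radius $t\|F\|_{Q,2}$ that cover $\F$. With suprema over finitely discrete probability measures, the \emph{uniform entropy} and the \emph{uniform entropy integral} are
\begin{equation}\label{HJ}
H(t)=1+\sup_Q\log N(t,Q),\qquad
J(\delta)=\sup_Q\int_0^\delta\sqrt{1+\log N(t,Q)}\,dt .
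\end{equation}
Note that $H(\delta)\le J^2(\delta)/\delta^2$. Building on \cite{GK}, van der Vaart and Wellner \cite{VW11} proved that, for $F\le1$,
\begin{equation}\label{old}
\E\|\G_n\|_\F\lesssim J(\delta)\|F\|_{P,2}+\frac{J^2(\delta)}{\delta^2\sqrt n}.
\end{equation}
Chernozhukov, Chetverikov and Kato \cite[Theorem 5.2]{CCK} removed the restriction on $F$, at the price of a factor $\|\max_iF(X_i)\|_2$ in the second term. Ding, Li and Xue \cite{DLX}, who work with the expected empirical entropy, obtained by truncation a second term of the form
\begin{equation}\label{dlx}
\frac1{\sqrt n}\inf_{b\ge0}\bigl(bH(\delta)+nPF1_{F>b}\bigr).
\end{equation}
For \emph{finite} classes the best possible bounds under moment conditions on $F$ were studied by Basu and Kuchibhotla \cite{BK} and Chang \cite{Chang}.

Both (\ref{old}) and (\ref{dlx}) pair the entropy at the small scale $\delta$ with function values as large as the envelope. We show that this is wasteful: values of size $tF$ need only be paired with the entropy at scale $t$. Two consequences of our main result, Theorem~\ref{main}, are that for $F\le1$
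\begin{equation}\label{bdd}
\E\|\G_n\|_\F\lesssim J(\delta)\|F\|_{P,2}
+\frac1{\sqrt n}\int_\delta^1H(\delta)\wedge\Bigl(H(t)\log\frac{et}\delta\Bigr)dt,
\end{equation}
and that for any envelope and $q\ge2$
\begin{equation}\label{mom}
\E\|\G_n\|_\F\lesssim J(\delta)\|F\|_{P,2}
+q\,n^{1/q-1/2}\|F\|_{P,q}\int_\delta^1H(t)^{1-1/q}\,dt .
\end{equation}
If $H(t)\asymp t^{-\alpha}$, then (\ref{bdd}) replaces the factor $\delta^{-\alpha}$ in the last term of (\ref{old}) by $\log(e/\delta)$, $\log^2(e/\delta)$ or $\delta^{1-\alpha}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. A bound like (\ref{mom}) is given in \cite{DLX}, but with the entropy in a weighted \emph{supremum} norm, which is infinite already for the indicators of intervals.

In Section~\ref{lowersec} we prove that Theorem~\ref{main} gives the exact worst-case order for every $n$, $\delta$ and law of $F$, provided that $H$ is regular in a sense that covers VC-type, polylogarithmic and polynomial entropy. For an arbitrary $H(t)\ge\log(e/t)$ we determine this order only up to a factor $\log(en/\delta)$.

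\subsection{Application to minimum contrast estimators}

Let $\hat\theta_n$ minimize $\theta\mapsto\PP_nm_\theta$, and assume that, for all $\theta$,
\[
P(m_\theta-m_{\theta_0})^2\lesssim d^2(\theta,\theta_0)\lesssim P(m_\theta-m_{\theta_0}).
\]
(In this subsection constants may depend on the model.) Suppose that the functions $m_\theta-m_{\theta_0}$ have an envelope with $q\ge2$ moments, and that $H(t)\lesssim t^{-\alpha}$ with $0<\alpha<2$. By (\ref{mom}) the modulus of continuity of the empirical process is bounded by a multiple of
\[
\phi_n(\delta)=\delta^{1-\alpha/2}+n^{1/q-1/2}\int_{\delta\wedge1}^1t^{-\alpha(1-1/q)}\,dt .
\]
If $\alpha(1-1/q)<1$ the integral is bounded. Otherwise the first term dominates at $\delta=n^{-1/(2+\alpha)}$. Solving $\phi_n(\delta_n)\lesssim\sqrt n\delta_n^2$, we obtain from \cite[Theorem 3.2.5]{VW96} that
\begin{equation}\label{rate}
d(\hat\theta_n,\theta_0)=O_P\bigl(n^{-1/(2+\alpha)}\vee n^{-1/2+1/(2q)}\bigr).
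\end{equation}
Thus $1+2/\alpha$ moments suffice for the rate of the bounded case. The term (\ref{dlx}) gives only $n^{-1/(\alpha+2q/(q-1))}$, which is slower than that rate for every finite $q$.

An example is least squares over a uniformly bounded class that contains the regression function, when the errors have $q$ moments and bounded conditional variance. Han and Wellner \cite{HW} proved (\ref{rate}) for errors independent of the covariates, and showed that it cannot be improved under the entropy condition alone. Dependent errors are treated in \cite{KP,DLX}, using supremum norm entropy or conditions on local envelopes. For (\ref{rate}) uniform entropy is enough.

\section{Square-Integrable Envelopes}

Call a nonincreasing function $H:(0,1)\to[1,\infty)$ an \emph{entropy bound} for $\F$ if $\log N(t,Q)\le H(t)$ for all $t$ and $Q$. We set $H(1)=0$. The envelope enters the result through
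\[
\lambda(a)=nP(F>a),\qquad
K(d)=\inf_{b\ge0}\Bigl(\sqrt{nd}\,\|F\wedge b\|_{P,2}+nP(F-b)_+\Bigr).
\]
The second is a version of the $K$-functional familiar from Rademacher sums \cite{MS}. It is concave and nondecreasing, with $K(0)=0$ and $K(d)\le\sqrt{nd}\,\|F\|_{P,2}\wedge nPF$. Given a threshold $\tau>0$ and $at>\tau$, abbreviate $\lambda=\lambda(a)$ and $\ell=\log(eat/\tau)$, and put
\begin{equation}\label{nu}
\nu(a,t)=\min\Bigl\{\lambda,\ \ H(t)+\frac{H(t)}\ell\log\Bigl(1+\frac\lambda{H(t)}\Bigr),\ \
\inf_{0<\varepsilon<1}\Bigl(\frac{H(\varepsilon)}\ell+\frac{e^{\ell/2}\lambda\varepsilon^2}{t^2}\Bigr)\Bigr\}.
\end{equation}
Roughly, $\nu(a,t)$ bounds the number of observations with $F>a$ at which a single $f\in\F$ can exceed $tF$, beyond what its variance accounts for. The third entry is useful for classes that are close to finite, such as VC-type classes with a large multiplicative constant.

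\begin{theorem}\label{main}
Let $\F$ have envelope $F$ and entropy bound $H$, and let $Pf^2\le\sigma^2$ for every $f\in\F$. Then, for all $\tau>0$ and $0<\eta\le1$,
\begin{equation}\label{mainineq}
\sqrt n\,\E\|\G_n\|_\F\lesssim\frac{n\sigma^2}\tau+\tau H(\eta)+\int_0^\eta K\bigl(H(t)\bigr)dt
+\int_\eta^1\!\!\int_{\tau/t}^\infty\nu(a,t)\,da\,dt .
\end{equation}
The third term may be replaced by $\sqrt n\,J(\eta)\|F\|_{P,2}$.
\end{theorem}

\begin{proof}
By monotone convergence we may take $\F$ finite. Reweighting $Q$ by $F^{-2}$ shows that the functions $f/F$ (with $0/0=0$) can be covered by $e^{H(t)}$ balls of radius $t$ in $L_2(Q)$, for every finitely discrete $Q$.

Write $[x]_c=(x\wedge c)\vee(-c)$, let $s_i$ be independent random signs, and define
\[
u=\tau\vee\eta F,\qquad f^\flat=[f]_{16u},\qquad r_f=(|f|-16u)_+,\qquad
S=\E\max_f\Bigl|\sum_is_if^\flat(X_i)\Bigr| .
\]
By symmetrization,
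\begin{equation}\label{split}
\sqrt n\,\E\|\G_n\|_\F\le2S+2\,\E\max_f\sum_ir_f(X_i).
\end{equation}
If $\psi_f(x)=\phi_x(f^\flat(x))$ for $1$-Lipschitz maps $\phi_x$ with $\phi_x(0)=0$, then symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\begin{equation}\label{contr}
\E\max_f\sum_i\psi_f(X_i)\le n\max_fP\psi_f+4S .
\end{equation}

\emph{The truncated functions.} Let $t_j=2^{-j}\eta$, and for $j\ge1$ let $b_j$ attain the infimum in $K(H(t_j))$ up to a factor 2. Given the observations, call \emph{of index $j$} the two probability measures on $X_1,\dots,X_n$ with weights proportional to $(F\wedge b_j)^2$ and to $(F-b_j)_+$, omitting one whose weights all vanish. For $j\ge0$ let $Q_j$ be the average of the at most four measures of index $j$ or $j+1$. Choose approximations $f_j\in\F$ of $f$, taking at most $e^{H(t_j)}$ values as $f$ varies, with $\|(f-f_j)/F\|_{Q_j,2}\le2t_j$. If $\eta=1$, take $f_0=0$ instead.

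Suppose that $h/F$ has $L_2$-norm $\lesssim t_j$ under the measures of index $j$. Split $h$ into two parts in the proportion $(F\wedge b_j):(F-b_j)_+$. As vectors of values at the observations, the first has Euclidean norm $\lesssim t_j(n\PP_n(F\wedge b_j)^2)^{1/2}$, and the second has $\ell_1$-norm $\lesssim t_jn\PP_n(F-b_j)_+$. By the sub-Gaussian maximal inequality and Jensen's inequality, the maximum of $|\sum_is_ih(X_i)|$ over $e^{2H(t_j)}$ such functions has mean $\lesssim t_jK(H(t_j))$.

This applies to the links $f_j^\flat-f_{j-1}^\flat$. With $j=1$ it also applies to $f_0^\flat-[f_0]_{16\tau}$, which is bounded by $16\eta F$. The same norm bounds show that $f_j^\flat\to f^\flat$ at the observations. Hence the total contribution of these terms to $S$ is at most a multiple of
\[
I=\int_0^\eta K\bigl(H(t)\bigr)dt\ge\tfrac12\sum_{j\ge1}t_jK\bigl(H(t_j)\bigr).
\]
Using instead nets in $L_2(\PP_n)$ at every step, without splitting, gives the same with $I=\sqrt n\,J(\eta)\|F\|_{P,2}$.

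There remain the at most $e^{H(\eta)}$ functions $[f_0]_{16\tau}$, which vanish if $\eta=1$. As in \cite{GK,VW11}, we bound their empirical radius by contraction. Applying (\ref{contr}) to $[f]_{16\tau}^2/(32\tau)$, we find that $S\lesssim I+\sqrt{H(\eta)(n\sigma^2+\tau S)}$. Since $S$ is finite,
\begin{equation}\label{S}
S\lesssim I+\tau H(\eta)+n\sigma^2/\tau .
\end{equation}

\emph{Reduction of the remainder to counts.} For $(a,t)$ in $\Omega=\{\eta<t<1,\ at>\tau\}$, set
\[
A_f=\{F>a,\ |f|>8tF\},\qquad B_f=\{F>a,\ |f|>4tF\}.
\]
Fix a point of the sample space and $0\le y\le F$. The area of $\{(a,t)\in\Omega:a<F,\ tF<y\}$ is $\int_{u/F}^{y/F}(F-\tau/t)\,dt$ if $y>u$, and zero otherwise. It therefore lies between $\frac12(y-2u)_+$ and $(y-u)_+$. Take $y=|f|/8$ and $y=|f|/4$, and note that $(|f|-4u)_+=r_f+r_f'$ for $r'_f=(|f^\flat|-4u)_+$. This gives
\begin{equation}\label{area}
\iint_\Omega\bigl(1_{A_f}-\tfrac181_{B_f}\bigr)\,da\,dt\ge\frac{r_f}{16}-\frac{r_f+r'_f}{32}=\frac{r_f-r'_f}{32}.
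\end{equation}
Put $\theta=1+\ell/2$ and $R=\lceil16e^\theta\rceil$, and define
\[
Z(a,t)=\max_f\Bigl(n\PP_nA_f-\tfrac18n\PP_nB_f-\tfrac18RnPB_f\Bigr).
\]
Because $R\lesssim at/\tau$, we have $\iint_\Omega R1_{B_f}\,da\,dt\lesssim f^2/\tau$. Also $r'_f\le f^2/\tau$, and (\ref{contr}) applies to $r'_f$. Summing (\ref{area}) over the observations, we conclude that for a universal $C$
\[
\E\max_f\sum_ir_f(X_i)\le C\frac{n\sigma^2}\tau+4S+32\iint_\Omega\E Z(a,t)\,da\,dt .
\]
In view of (\ref{split}) and (\ref{S}), it now suffices to show that $\E Z(a,t)\lesssim\nu(a,t)$.

\emph{The counts.} Clearly $\E Z\le\lambda$. For the other two entries of (\ref{nu}), extend the sample to an $n\times R$ array of independent observations, of which it is the first column. Let $Y$ be the set of positions at which $F>a$, so that $m=|Y|$ has mean $R\lambda$, and regard $A_f$ and $B_f$ as subsets of $Y$. By Jensen's inequality over the added columns,
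\[
\E Z\le\E\max_f\bigl(|A_f\cap X|-\tfrac18|B_f|\bigr),
\]
where $X$ consists of the positions of $Y$ in the first column. By exchangeability we may instead form $X$ by picking one position uniformly from each row. Given the array, every $T\subset Y$ then satisfies
\[
\E e^{\theta|T\cap X|}\le\exp\bigl((e^\theta-1)|T|/R\bigr)\le e^{\theta|T|/16},
\]
so that Lemma~\ref{thin} below applies.

Cover the functions $f/F$ by $e^{H(\varepsilon)}$ balls of radius $\varepsilon$ for the uniform measure on $Y$, and attach to a centre $g$ the set $T=\{|g|>6t\}$. On $(A_f\setminus T)\cup(T\setminus B_f)$ we have $|f/F-g|\ge2t$. For the centre nearest to $f/F$ this set therefore has at most $m\varepsilon^2/(4t^2)$ points. Part (i) of the lemma gives $\E Z\le H(\varepsilon)/\theta+R\lambda\varepsilon^2/(4t^2)$, which is of the order of the third entry.

Finally, suppose that a set of $k$ points is shattered in the sense of the lemma. By the Varshamov--Gilbert bound it has at least $e^{k/8}$ subsets that pairwise differ in more than $k/4$ points. The corresponding functions $f/F$ are more than $2t$ apart in $L_2$ of the uniform measure on these $k$ points, whence $k\le8H(t)$. Part (ii) with $d=8H(t)$, and concavity in $m$, give
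\[
\E Z\lesssim H(t)+\frac{H(t)}\theta\log\Bigl(1+\frac{R\lambda}{H(t)}\Bigr).
\]
Since $\log R\lesssim\theta\asymp\ell$, this is of the order of the second entry.
\end{proof}

In the lemma the points of $B_f\setminus A_f$ are undecided, and the Sauer--Shelah bound is not available for such partial classifications \cite{AHHM}. We use instead the one-inclusion predictor of \cite{HLW}, discarding undecided points as in \cite{BL,AHHM}. The idea of counting sparse patterns on a random subsample comes from proofs of the shallow packing lemma \cite{Mus}.

\begin{lemma}\label{thin}
Let $Y$ have $m$ points, let $A_f\subset B_f\subset Y$ for $f$ in a finite set, and let $\theta\ge1$. Let $X$ be a random subset of $Y$ with $\E e^{\theta|T\cap X|}\le e^{\theta|T|/16}$ for all $T\subset Y$. Put
\[
\Delta=\E\max_f\bigl(|A_f\cap X|-\tfrac18|B_f|\bigr),\qquad
\mathrm{err}(T,f)=|A_f\setminus T|+|T\setminus B_f| .
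\]
\begin{itemize}
\item[(i)] If a family of at most $e^L$ sets contains for every $f$ a set $T$ with $\mathrm{err}(T,f)\le\rho$, then $\Delta\le L/\theta+\rho$.
\item[(ii)] Call $D\subset Y$ shattered if for every $C\subset D$ there is an $f$ with $D\cap A_f=D\cap B_f=C$. If no shattered set has more than $d\ge1$ points, then $\Delta\le3d+16(d/\theta)\log(1+m/d)$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $T$ and $f$,
\begin{equation}\label{key}
|A_f\cap X|-\tfrac1{16}|B_f|\le|T\cap X|-\tfrac1{16}|T|+\mathrm{err}(T,f).
\end{equation}
Part (i) follows from this and the inequality $\E\max_j\xi_j\le\theta^{-1}\log\sum_j\E e^{\theta\xi_j}$.

For (ii), let $\mathcal V_D$ be the family of sets $D\cap A_f$, for those $f$ with $D\cap A_f=D\cap B_f$. Its VC dimension is at most $d$. Join two members by an edge if they differ in exactly one point. By \cite{HLW}, in a family of VC dimension at most $d$ these edges can be oriented so that at most $d$ leave any vertex. Fix such an orientation for each $D$. For $C\subset D$, let $T(D,C)$ consist of $C$ and all $y\notin D$ with the following property: $C\cup\{y\}$ belongs to $\mathcal V_{D\cup\{y\}}$, and either $C$ does not, or the edge between them points to $C\cup\{y\}$.

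Let $I$ be independent of $X$ and contain each point of $Y$ independently with probability $p$. Fix $f$, and put
\[
Y_f=A_f\cup(Y\setminus B_f),\qquad D=I\cap Y_f,\qquad T_f=T(D,D\cap A_f).
\]
Call $y\in Y_f$ \emph{missed} if the sets $A_f$ and $T(D\setminus\{y\},(D\cap A_f)\setminus\{y\})$ disagree at $y$. This event is independent of $\{y\in I\}$. Every missed point of $D$ corresponds to an edge leaving the vertex $D\cap A_f$ of $\mathcal V_D$. Hence $p\sum_{y\in Y_f}\Pr(y\text{ is missed})\le d$. The errors of $T_f$ are the missed points outside $I$, so that $\E\,\mathrm{err}(T_f,f)\le d/p$.

Given $I$, the set $T_f$ is determined by $C=I\cap A_f$ and $C'=I\cap B_f$, since $D=I\setminus(C'\setminus C)$. For arbitrary $C\subset C'\subset I$ write $T_{C,C'}=T(I\setminus(C'\setminus C),C)$, and let
\[
\Xi=\max_{C\subset C'\subset I}\Bigl(|T_{C,C'}\cap X|-\frac{|T_{C,C'}|}{16}-\frac{|C'|}{16p}\Bigr).
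\]
Given $I$ we have $\E e^{\theta\Xi}\le(1+2e^{-\theta/(16p)})^{|I|}$, and therefore $\E\Xi\le2me^{-\theta/(16p)}$. Now apply (\ref{key}) with $T=T_f$ and average over $I$, keeping $X$ and $f$ fixed. Because $\E|I\cap B_f|=p|B_f|$, we obtain
\[
|A_f\cap X|-\tfrac18|B_f|\le\E(\Xi\mid X)+d/p .
\]
The right side does not depend on $f$. The choice $1/p=1+(16/\theta)\log(1+m/d)$ makes $\E\Xi\le2d$, and finishes the proof.
\end{proof}

\section{Explicit Bounds}

A single choice of $\tau$ and $\eta$ gives the inequalities of the introduction. Let
\[
M(d)=\int_0^\infty\lambda(a)\wedge d\,da=\inf_{b\ge0}\bigl(bd+nP(F-b)_+\bigr).
\]

\begin{theorem}\label{explicit}
Let $H$ and $J$ be given by (\ref{HJ}), and let $Pf^2\le\sigma^2=\delta^2PF^2$ for every $f\in\F$ and some $\delta\in(0,1)$. Then $\E\|\G_n\|_\F\lesssim J(\delta)\|F\|_{P,2}+\rho_n/\sqrt n$, where $\rho_n$ may be any of the following:
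\begin{itemize}
\item[(i)] $\int_\delta^1M\bigl(H(\delta)\wedge(H(t)\log(et/\delta))\bigr)\,dt$;
\item[(ii)] $q\,n^{1/q}\|F\|_{P,q}\int_\delta^1H(t)^{1-1/q}\,dt$, for $q\ge2$;
\item[(iii)] $H(\delta)/\log\bigl(e+H(\delta)/(n\sigma^2)\bigr)$, if $F\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $J(\delta)<\infty$. Take $\eta=\delta$ and $\tau=\sigma\sqrt{n/H(\delta)}$. Then
\[
n\sigma^2/\tau=\tau H(\delta)\le\sqrt n\,J(\delta)\|F\|_{P,2},
\]
so only the double integral in (\ref{mainineq}) needs attention. Define
\[
y_1=H(\delta)\Bigl(\frac\tau{at}\Bigr)^2\frac\delta t,\qquad y_2=\frac{e^{\ell/2}\lambda\delta^2}{t^2}.
\]
Over the domain of integration $\iint y_1\le\tau H(\delta)$, and
\[
\iint y_2\lesssim\delta^2\int_0^\infty\lambda(a)\sqrt{\frac a\tau}\int_{\tau/a}^\infty t^{-3/2}\,dt\,da=\frac{n\sigma^2}\tau .
\]

By Markov's inequality $\lambda\le y_1(t/\delta)^3$, so the second entry of (\ref{nu}) is at most $3H(t)\log(et/\delta)+y_1$. The third entry is at most $H(\delta)/\ell+y_2$. This proves (i).

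For (ii), the first two entries give $\nu\lesssim H(t)\log(1+\lambda/H(t))$. Insert $\lambda(a)\le n\|F\|_{P,q}^q/a^q$, and use that $\int_0^\infty\log(1+x^{-q})\,dx=\pi/\sin(\pi/q)\lesssim q$.

For (iii), use the third entry and the fact that $\lambda(a)=0$ for $a\ge1$. The integral of $1/\ell$ over $\{a,t<1,\ at>\tau\}$ is $\lesssim1/\log(e+1/\tau)$, as one sees by splitting the domain at $at=\sqrt\tau$.
\end{proof}

The quantity in (i) is at most $M(H(\delta))$. Moreover $M(d)\lesssim d\,\E\max_iF(X_i)$ for $d\ge1$, and $M(d)\le d$ if $F\le1$. Thus (i) gives (\ref{bdd}), and contains (\ref{old}), its extension in \cite{CCK}, and (\ref{dlx}). Part (iii) extends to infinite classes the logarithmic gain that Bennett's inequality provides for finite ones \cite{BK}.

\section{Lower Bounds}\label{lowersec}

Let $\Phi(H,\sigma)$ be the infimum over $\tau$ and $\eta$ of the right side of (\ref{mainineq}). Besides $H$ and $\sigma$, it depends only on $n$ and the law of $F$. Call $H$ \emph{regular} if one of the following holds:
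\begin{itemize}
\item[(R1)] $\varphi(x)=H(e^{-x})$ is convex on $(0,\infty)$, with $\varphi'(0+)\ge\varphi(0+)\ge1$;
\item[(R2)] $H(t)=v\log(A/t)$ for some $v\ge1$ and $A\ge e$.
\end{itemize}
For $v\ge1$, condition (R1) includes $v\log^\beta(e/t)$ with $\beta\ge1$. It also includes $v(t^{-\alpha}+\log(1/t))$, which is of the order $vt^{-\alpha}$, for every $\alpha>0$.

\begin{theorem}\label{lower}
Fix $n$, a law on $[0,\infty)$ with finite positive second moment, $\delta\in(0,1]$, and a nonincreasing function $H(t)\ge\log(e/t)$ on $(0,1)$. There exist $P$ and a finite class $\F$ with envelope $F$ of the given law, with entropy bound $CH$ for a universal $C$, and with $Pf^2\le\sigma^2=\delta^2PF^2$, such that
\[
\sqrt n\,\E\|\G_n\|_\F\gtrsim\Phi(H,\sigma)\quad\text{if $H$ is regular},
\]
and $\sqrt n\,\E\|\G_n\|_\F\gtrsim\Phi(H,\sigma)/\log(en/\delta)$ in general.
\end{theorem}

By concavity $\Phi(CH,\sigma)\le C\Phi(H,\sigma)$. For regular $H$, Theorems~\ref{main} and~\ref{lower} therefore show that the supremum of $\sqrt n\,\E\|\G_n\|_\F$ over all such classes is $\Phi(H,\sigma)$, up to universal constants.

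\begin{proof}
Let $P$ be Lebesgue measure on $[0,1)^{\mathbb N}$. Let $F$ be the decreasing quantile function of the given law, evaluated at the first coordinate $U$, so that $F>a$ whenever $nU<\lambda(a)$. The other coordinates supply as many independent uniform variables and signs as we need. All our functions will be sums of terms carrying such a sign, and hence have mean zero.

Let $Z(f)$ be the sum of $f$ over a Poisson process of intensity $nP$. Define the \emph{gain} of a class as $\E\max_fZ(f)$ and its \emph{cost} as $\max_fnPf^2$. The mean of $\max_f|\sum_{i\le m}f(X_i)|$ is nondecreasing and subadditive in $m$, so the gain is at most $2\sqrt n\,\E\|\G_n\|_\F$.

We say that a finite class with envelope $F$ \emph{attains $\psi$ at threshold $\tau$} if its gain is $\gtrsim\psi$ and its cost is at most $\tau\psi$. Multiplying a class by $c\le1$ multiplies its gain by $c$ and its cost by $c^2$. Thus it suffices to find gain $\gtrsim G$ and cost $\lesssim\tau G$ for some $G\gtrsim\psi$. In particular, a sum of boundedly many terms is attained as soon as its largest term is. The quantities to be attained are
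\[
\psi(d,\tau)=\tau d\log\Bigl(1+\frac{K(d)}{\tau d}\Bigr)+\Pi(d,\tau),\qquad
\psi_0(d,\tau)=(\tau d)\wedge K(d)+\Pi_0(d,\tau),
\]
both zero for $d=0$, where
\[
\Pi(d,\tau)=\int_\tau^\infty\lambda(a)\wedge\Bigl(d+\frac{d\log(1+\lambda(a)/d)}{\log(ea/\tau)}\Bigr)da,\qquad
\Pi_0(d,\tau)=\int_0^\infty\lambda(a)\wedge\frac d{1+\log_+(a/\tau)}\,da .
\]

\emph{Decomposition of $H$.} Put $h_k=e^{-k}$ for $k\ge0$. We choose integers $d_k,D_k\ge0$ such that
\begin{equation}\label{dec}
\tilde H(t)=\sum_{k:\,h_k>t}\Bigl(D_k+d_k\log\frac{eh_k}t\Bigr)
\quad\text{satisfies}\quad\tilde H(et)\lesssim H(t)\lesssim\tilde H(t),\qquad0<t<1 .
\end{equation}
Under (R1), take $D_k=0$ and $d_0+\dots+d_k=\lceil\varphi(k+1)-\varphi(k)\rceil$, with $\varphi(0)=\varphi(0+)$. Then on $[h_{j+1},h_j)$ we have $\tilde H\asymp\varphi(j+1)-\varphi(0)\asymp\varphi(j+1)$. Under (R2), take $d_0=\lceil v\rceil$, $D_0=\lceil v\log A\rceil$, and all others zero. For irregular $H$, take $d_k=0$ and $D_0+\dots+D_k=\lceil H(h_{k+1})\rceil$. Define
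\[
W(\tau)=M(1)+\sum_kh_k\bigl(\psi(d_k,\tau/h_k)+\psi_0(D_k,\tau/h_k)\bigr).
\]
Since $\psi,\psi_0\le2nPF$, this function is continuous, and $0<M(1)\le W\lesssim nPF$. Hence we can fix $\tau$ with $\tau W(\tau)=n\sigma^2$. We write $W$ for $W(\tau)$.

\emph{The class.} By Lemma~\ref{blocks} below, choose classes $\F_k$ and $\F_k'$ for $\psi(d_k,\tau/h_k)$ and $\psi_0(D_k,\tau/h_k)$ at threshold $\tau/h_k$, and a class $\F_*$ for $M(1)$ at threshold $\tau$. Give them independent signs. Let $\F$ consist of the functions
\[
c\Bigl(f_*+\sum_{k\le k_0}h_k(f_k+f_k')\Bigr),\qquad f_*\in\F_*,\ f_k\in\F_k,\ f_k'\in\F_k' ,
\]
with $c$ a small universal constant. The gains of the summands add, and so do their costs, by orthogonality. For large $k_0$, and after scaling down if necessary, $\F$ attains $W$ at threshold $\tau$. Thus $Pf^2\le\sigma^2$ and $\sqrt n\,\E\|\G_n\|_\F\gtrsim W$.

To cover $\F$ at relative radius $t$, approximate $f_*$ to relative accuracy $t$, and drop the terms with $h_k\le et$. For the other $k$, list all $f_k'$ and approximate $f_k$ to relative accuracy $(t/h_k)^2$. The total relative error is $\lesssim ct$, hence at most $t$. The entropy is $\lesssim\log(e/t)+\tilde H(et)\lesssim H(t)$. It remains to compare $\Phi(H,\sigma)$ with $W$. The first term of (\ref{mainineq}) equals $W$.

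\emph{The second and third terms.} Write $\tilde H=\sum_iH_i$, with pieces $D_k1_{t<h_k}$ and $d_k\log(eh_k/t)1_{t<h_k}$. For a piece of the first kind, one of the choices $\eta_i=0$ and $\eta_i=h_k$ gives
\[
\tau H_i(\eta_i)+\int_0^{\eta_i}K(H_i)\,dt=(\tau D_k)\wedge h_kK(D_k).
\]
For a piece of the second kind take $\eta_i=h_k\wedge(\tau d_k/K(d_k))$. As $K(xd)\le xK(d)$ for $x\ge1$, the left side is then $\lesssim\tau d_k\log(1+h_kK(d_k)/(\tau d_k))$.

Put $\Theta=\sum_iH_i(\eta_i)$ and $H'=\sum_iH_i1_{t<\eta_i}$. By the subadditivity of $K$ we have $\tau\Theta+\int_0^1K(H')\,dt\lesssim W$. By (\ref{dec}), $H\le C(\Theta+H')$. Let $\eta$ be the infimum of the $t\le1$ with $H(t)\le2C\Theta$. On $(0,\eta)$ we have $H\le2CH'$. Increasing $\eta$ slightly if $\eta<1$, we obtain $\tau H(\eta)+\int_0^\eta K(H)\,dt\lesssim W$.

\emph{The fourth term.} We bound it by extending the integral to $0<t<1$. The functions $\Pi$ and $\Pi_0$ are concave and nondecreasing in $d$, and hence subadditive. For $t<h$ and $a>\tau/t$ we have $\log(eah/\tau)\le\ell\log(eh/t)$, and therefore
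\begin{equation}\label{shift}
\Pi(d,\tau/t)\le\log(eh/t)\,\Pi(d,\tau/h),\qquad
\int_{\tau/t}^\infty\lambda\wedge\frac d\ell\,da\le\log(eh/t)\,\Pi_0(d,\tau/h).
\end{equation}
Under (R1), the first two entries of (\ref{nu}) give
\[
\int_{\tau/t}^\infty\nu\,da\le\Pi(H(t),\tau/t)\lesssim\sum_{k:\,h_k>t}\log^2(eh_k/t)\,\Pi(d_k,\tau/h_k),
\]
and the integral over $t$ is $\lesssim W$.

Under (R2), use the first entry if $\lambda\le v$. Otherwise use the third, with $\varepsilon=te^{-\ell/4}\sqrt{v/\lambda}$. This yields
\[
\nu\lesssim\lambda\wedge\frac{D_0}\ell+\log\frac et\,\Bigl[\lambda\wedge\Bigl(d_0+\frac{d_0}\ell\log\Bigl(1+\frac\lambda{d_0}\Bigr)\Bigr)\Bigr].
\]
By (\ref{shift}) with $h=1$, the double integral is again $\lesssim W$.

For irregular $H$, the region $\lambda(a)\le1$ contributes at most $M(1)$. Elsewhere $a\le\sqrt n\|F\|_{P,2}$, while $\tau=n\sigma^2/W\gtrsim\delta^2\|F\|_{P,2}$, so that $\ell\lesssim\log(en/\delta)$. Since also $\lambda\le n$, we have $\nu\lesssim\log(en/\delta)\,(\lambda\wedge(H(t)/\ell))$ there. By (\ref{dec}) and (\ref{shift}), the double integral is $\lesssim W\log(en/\delta)$.
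\end{proof}

The classes in the next lemma are built from short intervals, as in the lower bounds of \cite{HW}, and from sparse three-valued functions, as in \cite{Chang}.

\begin{lemma}\label{blocks}
Let $d\ge1$ be an integer and $\tau>0$. At threshold $\tau$:
\begin{itemize}
\item[(i)] each of $M(d)$ and $\psi(d,\tau)$ is attained by a class with entropy $\lesssim d\log(e/t)$;
\item[(ii)] a number $G$ with $\psi_0(d,\tau)\lesssim G+M(1)$ is attained by a class with $\log|\F|\lesssim d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cut the space, independently of $F$, into $d$ parts of equal probability, and choose a function freely on each part. Gains, costs and entropies add. Moreover, $M(d)/d$ and $\psi(d,\tau)/d$ are $M(1)$ and $\psi(1,\tau)$ computed with $n/d$ for $n$. So we may take $d=1$, with $n$ any positive number.

Let $V$ be a uniform variable and $s$ a sign. Each class below consists of functions $\pm sw1_{A_z}$, with a fixed $0\le w\le F$ and $A_z=\{x:z\in I(x)\}$ for intervals $I(x)$. As $z$ varies, the sets $A_z$ cut out at most $2m+1$ subsets of $m$ points. Their VC dimension is thus at most 2, and the entropy is $\lesssim\log(e/t)$ by \cite[Theorem 2.6.4]{VW96}.

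\emph{(a) The term $\mu=M(1)$.} Take the functions $\pm sF1_{V\in I}$, for $I$ among $m$ equal intervals that partition $[0,1)$. As $m\to\infty$ the cost tends to zero, and the Poisson points eventually fall in different intervals. By Fatou's lemma the gain is in the limit at least $\int_0^\infty(1-e^{-\lambda(a)})\,da\ge\mu/2$. So $\mu$ is attained at every threshold.

\emph{(b) The term $\tau L$, where $L=\log(1+\kappa/\tau)$ and $\kappa=K(1)$.} If $0\le w\le y$ and $nPw^2=y^2$, then $\E Z(sw)^4\le4y^4$. The Paley--Zygmund inequality and symmetry give
\begin{equation}\label{pz}
\Pr\bigl(Z(sw)\ge y/2\bigr)\ge9/128>e^{-3}.
\end{equation}
Since $\lambda(a)<1$ for $a>\mu$, we have $nP(F-\mu)_+\le\mu$. If $\mu\le\kappa/2$, the definition of $K$ therefore gives $nP(F\wedge\mu)^2\ge\kappa^2/4\ge\mu^2$. A multiple $w$ of $F\wedge\mu$ then satisfies the conditions for (\ref{pz}) with $y=\tau\wedge(\kappa/2)$. Hence
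\begin{equation}\label{two}
\text{if $\mu\le\kappa/2$, a class $\{\pm sw\}$ with two elements attains $\tau\wedge\kappa$.}
\end{equation}

By (a) we may assume that $\mu\le\tau L/2\le\kappa/2$, and by (\ref{two}) that $L>8$. Then $w=(F\wedge\mu)/L$ is bounded by $\tau$, and $nPw^2\ge\tau^2(e^L-1)^2/(4L^2)\ge\tau^2e^L$. Let $k=\lfloor L/4\rfloor$ and $m=\lceil e^{3k}\rceil$, so that $mk\le e^L$. Scale $w$ down until $nPw^2=mk\tau^2$. The class $\{\pm sw1_{V\in I}\}$, for $m$ equal intervals $I$, has cost $k\tau^2$. Cutting $I$ into $k$ equal pieces and applying (\ref{pz}) to each, we see that $Z(sw1_{V\in I})\ge k\tau/2$ with probability at least $e^{-3k}\ge1/m$. These events are independent, so the gain is $\gtrsim k\tau\gtrsim\tau L$.

\emph{(c) The term $\Pi(1,\tau)$.} Write $\ell(a)=\log(ea/\tau)$. The values of $a$ with $\log\lambda(a)<36\ell(a)$ contribute $\lesssim\mu$, which is covered by (a). The others split into finitely many intervals on which $4^j\le\log\lambda(a)<4^{j+1}$, with $j\ge2$. In each nonempty one pick a point $a_j$ that is at least half its right endpoint, and put
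\[
\ell_j=\ell(a_j),\qquad k_j=\lfloor4^j/(9\ell_j)\rfloor\ge1,\qquad m_j=2^{4^j}.
\]
Because $\int_\tau^bda/\ell(a)\lesssim b/\ell(b)$, these intervals contribute $\lesssim G:=\sum_ja_jk_j$.

Choose $E_j\subset\{\frac12e^{4^j}<nU<e^{4^j}\}$, depending only on $U$, with $nP(E_j)=m_jk_je^{-\ell_j}$. This is possible as $m_j4^j\le\frac12e^{4^j}$. The sets $E_j$ are disjoint, and $F>a_j$ on $E_j$. With $I_j(z)$ the dyadic interval of length $1/m_j$ that contains $z\in[0,1)$, set
\[
f_z=s\sum_ja_j1_{E_j}1_{V\in I_j(z)} .
\]
The cost is $\sum_ja_j^2k_je^{-\ell_j}=\tau G/e$.

The number of Poisson points in $E_j$ with $V$ in a given interval of length $1/m_j$ has mean $k_je^{-\ell_j}$. The probability that there are exactly $k_j$ of them, all with $s=1$, is at least $e^{-3k_j\ell_j}\ge m_j^{-1/2}$. Choose the nested intervals $I_j(z)$ greedily, in increasing order of $j$. At stage $j$ there are at least $m_j^{1/2}$ candidates. Their sums are independent, symmetric, and independent of the earlier stages.

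The maximum of two or more independent symmetric variables has mean at least half that of their largest absolute value. (Condition on the absolute values, and compare with the second largest when the largest is negative.) Hence stage $j$ gains at least $\frac12(1-e^{-1})a_jk_j$, and the total gain is $\gtrsim G$.

(ii) We first treat $\Pi_0$. For $j\in\mathbb Z$ let $a_j=\tau e^j$, $c_j=1+j_+$ and $k_j=\lfloor\lambda(a_j)\wedge(d/c_j)\rfloor$. Then $\Pi_0(d,\tau)\lesssim M(1)+\sum_ja_jk_j$. Let $j_0$ be the largest index with $\sum_{j\ge j_0}c_jk_j\ge d$, and discard all $j<j_0$. If there is no such index, keep all $j$. In either case the retained indices satisfy $\sum c_jk_j\le2d$. Discarding loses only a constant factor, for $a_j/c_j$ increases geometrically and hence
\[
\sum_{j<j_0}a_jk_j\lesssim\frac{d\,a_{j_0}}{c_{j_0}}\le\sum_{j\ge j_0}a_jk_j .
\]

For each retained $j$ take $k_j$ disjoint subsets of $\{F>a_j\}$ of probability $1/n$, and cut each into $\lceil e^j\rceil$ cells of equal probability. A function in the class selects one cell in every subset and puts the value $\pm s_ja_j/2$ on it, where the $s_j$ are independent signs and the choice of $\pm$ is free in each subset. These contributions are then added. The class has envelope $F$, logarithmic cardinality $\lesssim\sum c_jk_j\le2d$, and cost at most $\tau\sum a_jk_j$. Each subset contains exactly one Poisson point with probability $e^{-1}$, so the gain is at least $\sum a_jk_j/(2e)$.

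Finally consider $(\tau d)\wedge K(d)$. If $M(d)\le K(d)/2$, then (\ref{two}), used on $d$ parts, attains it with $2^d$ functions. Otherwise it is at most $2((\tau d)\wedge M(d))$, and this is at most $2\Pi_0(d,\tau)$. Indeed, if $\lambda(a)\le d/\log(ea/\tau)$ for all $a>\tau$, then $\Pi_0(d,\tau)=M(d)$. If this fails at some $a>\tau$, then $\Pi_0(d,\tau)\ge ad/\log(ea/\tau)\ge\tau d$.
\end{proof}

The construction also shows that both terms of the simple bound (\ref{mom}) are needed, up to constants depending on $q$ and $\alpha$. Let $P(F>a)=a^{-q}$ for $a\ge1$, with $q>2$. Let $H(t)=t^{-\alpha}+\log(1/t)$ with $0<\alpha<2$, and suppose that $H(\delta)\le n$. For $d\le n$ we have $K(d)\ge\sqrt{nd}$. Considering $\eta\le\delta$ and $\eta>\delta$ separately, we find $\Phi(H,\sigma)\ge\delta\sqrt{nH(\delta)}$, which accounts for the first term. For the second, let $\F_k$ be a class that attains $M(d_k)$. This gives a gain of the order $\sum_kh_kM(d_k)\gtrsim\int_0^1M(H(t))\,dt$ at arbitrarily small cost, and $M(d)\ge n^{1/q}d^{1-1/q}$ for $d\le n$.

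\begin{thebibliography}{99}
\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman and S. Moran. A theory of PAC learnability of partial concept classes. \emph{Proc. 62nd IEEE FOCS} (2021), 658--671.
\bibitem{BL} P. L. Bartlett and P. M. Long. Prediction, learning, uniform convergence, and scale-sensitive dimensions. \emph{J. Comput. System Sci.} 56 (1998), 174--190.
\bibitem{BK} S. Basu and A. K. Kuchibhotla. Maximal inequalities for independent random vectors. arXiv:2504.17885.
\bibitem{Chang} W. Chang. Worst-case maximal inequalities for heavy-tailed random vectors. arXiv:2607.00261.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} 42 (2014), 1564--1597.
\bibitem{DLX} Y. Ding, R. Li and L. Xue. New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841.
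\bibitem{GK} E. Gin\'e and V. Koltchinskii. Concentration inequalities and asymptotic results for ratio type empirical processes. \emph{Ann. Probab.} 34 (2006), 1143--1216.
\bibitem{HW} Q. Han and J. A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} 47 (2019), 2286--2319.
\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115 (1994), 248--292.
\bibitem{KP} A. K. Kuchibhotla and R. K. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. \emph{Ann. Statist.} 50 (2022), 277--302.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{MS} S. J. Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.
\bibitem{Mus} N. H. Mustafa. A note on the size-sensitive packing lemma. arXiv:1509.04020.
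\bibitem{VW96} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{VW11} A. W. van der Vaart and J. A. Wellner. A local maximal inequality under uniform entropy. \emph{Electron. J. Stat.} 5 (2011), 192--203. arXiv:1012.5533.
\end{thebibliography}

\end{document}
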